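\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper,textwidth=15cm,top=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Of}{{\Omega^f_\ep}}
\newcommand{\Os}{{\Omega^s_\ep}}
\newcommand{\Oe}{{\Omega_\ep}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
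\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sym}{sym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Sharp error estimates for the Biot-plate limit\\ of a thin poroelastic layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider quasistatic Stokes flow coupled to linear elasticity in a periodic layer whose thickness and period are of order $\ep$. Gahn showed that for loads with several time derivatives the solutions converge weakly, in the two-scale sense, to the solution of a Biot-plate system. We determine the rate of convergence. For loads with $s\ge0$ time derivatives in $L^2$, the error is of order $\ep^{\min\{2s,1/2\}}$ for the strain and the fluid velocity, and of order $\ep^{\min\{2s,1\}}$ for the displacement and the pressure. None of these exponents can be improved. The second rate and the velocity estimate require an in-plane fluid force in $H^1$ of the midsurface; the first rate holds for strain, displacement and pressure under arbitrary square integrable loads. For $s<1/2$ the pressure is averaged over times of order $\ep^2$. The cells are only Lipschitz, and no regularity of the limit solution is assumed.
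\end{abstract}

\section{Introduction}

In this paper we quantify the passage from a linear fluid-structure interaction problem in a thin poroelastic layer to a Biot-plate system. The model is that of Gahn \cite{G}: period and thickness are of order $\ep$, the quotient of viscosity and stiffness is of order $\ep^2$, and the layer is clamped along the boundary of a box $\Sigma$. The main theorem of \cite{G} identifies the weak two-scale limit of the solutions, for loads which vanish initially and are bounded in $H^3$ with respect to time. We prove error estimates in operator norm, show that their orders are optimal, and recover the weak convergence of displacement and pressure for loads which are merely $L^2$ in time.

We work with the Laplace transform in time. At frequency $\lambda$ the pressure diffuses over the length $|\lambda|^{-1/2}$, and the relevant small parameter turns out to be $\delta=\ep|\lambda|^{1/2}$. In a first step we split every test function into a macroscopic part and a remainder. This bounds the residual of the two-scale approximation by the $L^2$-modulus of continuity of the macroscopic fields, and a translation argument shows that this modulus is of order $\delta^{1/2}$. The order $\delta$ then follows by duality. Here the difficulty is that the coupled plate equations have mixed order and are posed in a domain with edges, where the translation argument alone loses a logarithm. We remove it, in every dimension, by a weighted estimate near the edges of $\Sigma$.

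The Biot law for an incompressible pore fluid was justified in \cite{CFGM}, and a poroelastic plate was obtained from the three-dimensional Biot equations in \cite{MM}. Apart from \cite{G}, the closest work is \cite{BHVZ}. It treats pores much smaller than the thickness, which gives a different limit, needs only $H^1$-regularity in time, and proves strong convergence for loads vanishing initially. These convergence results are qualitative. Rates are known for related problems. For Darcy's law in a rigid matrix the order $\sqrt\ep$ is proved in \cite{Shen} and, under low regularity assumptions, in \cite{Loz}; see \cite{WXZ} for unsteady flow. For purely elastic periodic plates we refer to \cite{CV} (infinite plate) and \cite{ELLL} (two-dimensional strip), and for a stationary Lam\'e-Stokes system with inclusions to \cite{Wang}. We are not aware of an earlier rate for the Biot-plate limit.

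Several tools are adapted from the literature. The smoothing method comes from \cite{ZP}, and Lemma \ref{lem:smooth}(ii) is a variant of a lemma in \cite{Pas}. The decomposition of displacements follows Griso \cite{Griso}, and the control of the pressure by cellwise oscillations and jumps is as in \cite{Loz}. The translation method is due to Savar\'e \cite{Sav}, and the duality argument is modelled on \cite{Sus}. Our edge estimate is related to the results of Kozlov and Maz'ya on singular exponents of the Dirichlet problem \cite{KMR}, but does not use them.

Section \ref{sec:model} describes the model and Section \ref{sec:main} states the results. Existence and a priori bounds are proved in Section \ref{sec:apriori}, the regularity of the limit in Section \ref{sec:reg}, the error estimates in Section \ref{sec:error}, and their optimality in Section \ref{sec:opt}. The appendices contain the smoothing estimates, the decompositions, and an inequality in the quadrant.

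\subsection{Notations}

Let $n\ge3$ and $d=n-1$. We write $x=(\bar x,x_n)$ for points, $\phi=(\bar\phi,\phi^n)$ for vectors, and $D(\phi)$ for the symmetric gradient. Products are bilinear, and $h^*$ is the complex conjugate of $h$. The index $\#$ means $\Z^d$-periodicity in $\bar y$, and $\rho^\ep(x):=\rho(x/\ep)$ for periodic $\rho$.

\emph{All integrals over subsets of the thin layer are taken with respect to $dx/\ep$.} We denote by $\|\cdot\|_B$ the norm of $L^2(B)$ and omit $B$ if it is the domain of the function. Functions on $\Sigma\subset\R^d$, and their derivatives in $\Sigma$, are extended by zero. We put
\[
\omega(h,t):=\sup_{|z|\le t}\|h(\cdot+z)-h\|_{\R^d},\qquad \omega(h):=\omega(h,\ep).
\]
By $[h]$ we denote the function which equals the mean of $h$ on each cube $\ep((0,1)^d+k)$, $k\in\Z^d$. Distances in $\R^d$ are measured in the maximum norm.

For a Hilbert space $B$ and $\gamma\in\R$ let $\cH^\gamma(B)$ consist of the distributions $h$ supported in $[0,\infty)$ with $e^{-t}h\in H^\gamma(\R,B)$. In terms of the Laplace transform $\hat h$, its norm is
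\[
\tn{h}_\gamma^2:=\int_\R|1+i\tau|^{2\gamma}\|\hat h(1+i\tau)\|_B^2\,d\tau .
\]
Unless indicated otherwise, $B$ is an $L^2$-space. For $0\le\gamma<\frac12$ the restrictions to $(0,T)$ form the space $H^\gamma((0,T),B)$, so no condition at $t=0$ is involved. The constants $C,c>0$ depend only on the geometry and the elasticity tensor.

\section{The microscopic model}\label{sec:model}

\subsection{Microscopic geometry}

Let $\Sigma=\prod_{i=1}^d(a_i,b_i)$ with $a/\ep,b/\ep\in\Z^d$, and $\Oe=\Sigma\times(-\ep,\ep)$. The boundary of $\Sigma$ is divided into two nonempty unions of faces, $\partial_D\Sigma$ and $\partial_N\Sigma$. The cell $Z=(0,1)^d\times(-1,1)$ is divided by an interface $\Gamma$ into connected Lipschitz domains $Z_f$ and $Z_s$, whose traces on opposite lateral faces match. The set $\overline{Z_f}$ does not meet $\{y_n=\pm1\}$. Hence $(0,1)^d\times I\subset Z_s$ for some interval $I=(y_*,1)$.

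Repeating the scaled cell gives the fluid part $\Of$, the solid part $\Os$ and the interface $\Gamma_\ep$. As usual, the fluid part of every box made of cells is required to be a connected Lipschitz domain. Connectedness is also needed in \cite{G}, for the positivity of the permeability, and it is the reason for $n\ge3$. Let $\partial_D\Oe$ be the union of the lateral boundary of $\Os$ and the lateral boundary of $\Of$ over $\partial_D\Sigma$.

\subsection{Microscopic equations and weak formulation}

The velocity $v_\ep$, the pressure $p_\ep$ and the displacement $u_\ep$ satisfy
\begin{align*}
-\ep\nabla\cdot D(v_\ep)+\nabla p_\ep=f_\ep,\quad\nabla\cdot v_\ep&=0&&\text{in }\Of,\\
-\ep^{-1}\nabla\cdot(A^\ep D(u_\ep))&=g_\ep&&\text{in }\Os,\\
v_\ep=\partial_tu_\ep,\quad(\ep D(v_\ep)-p_\ep \mathrm{Id})\nu&=\ep^{-1}A^\ep D(u_\ep)\nu&&\text{on }\Gamma_\ep .
\end{align*}
On $\partial_D\Oe$ the functions $u_\ep$ and $v_\ep$ vanish, the rest of $\partial\Oe$ is free of traction, and the system is at rest for $t<0$. We use the single unknown $\phi_\ep$ with $\phi_\ep=u_\ep$ in $\Os$ and $\partial_t\phi_\ep=v_\ep$ in $\Of$. Set
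\[
\cV_\ep:=\{\phi\in H^1(\Oe)^n:\phi=0\text{ on }\partial_D\Oe\},\qquad N\phi:=(\ep^{-1}\bar\phi,\phi^n).
\]
The rescaled load $F$ equals $(\bar f_\ep,\ep^{-1}f_\ep^n)$ in $\Of$ and $(\bar g_\ep,\ep^{-1}g^n_\ep)$ in $\Os$.

\begin{definition}[Weak solution]
A weak solution is a pair $(\phi_\ep,p_\ep)\in\cH^\gamma(\cV_\ep\times L^2(\Of))$, for some $\gamma$, such that $\nabla\cdot\phi_\ep=0$ in $\Of$ and, for all $\phi\in\cV_\ep$,
\begin{equation}\label{eq:micro}
\frac1{\ep^2}\int_\Os A^\ep D(\phi_\ep):D(\phi)+\int_\Of D(\partial_t\phi_\ep):D(\phi)-\frac1\ep\int_\Of p_\ep\nabla\cdot\phi=\ell(\phi):=\int_\Oe F\cdot N\phi
\end{equation}
in the sense of distributions on $\R$.
\end{definition}

This is the weak equation of \cite{G} divided by $\ep^2$.

\subsection{Assumptions on the data}

\begin{enumerate}[label=(A\arabic*)]
\item The tensor $A\in L^\infty(Z_s)$ is real, has the minor and major symmetries, and is uniformly positive on symmetric matrices.
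\item $F\in\cH^\gamma(L^2(\Oe))^n$ for some $\gamma\in\R$.
\end{enumerate}
For the sharper estimates we assume in addition:
\begin{enumerate}[label=(A\arabic*),resume]
\item\label{A3} $\bar f_\ep(t,x)=f_0(t,\bar x)$ with $f_0\in\cH^\gamma(H^1(\Sigma))^d$.
\end{enumerate}

\section{Main results and the Biot-plate system}\label{sec:main}

We first introduce the effective coefficients. Let $\E$ be the space of pairs $\se=(\se_1,\se_2)$ of symmetric $d\times d$ matrices, and regard $\iota\se:=\se_1-y_n\se_2$ as an $n\times n$ matrix. For $G=(\se,p)\in\E\times\R$ let $\chi G\in H^1_\#(Z)^n$ solve
\begin{equation}\label{eq:cell}
\int_Z\sigma G:D(\varphi)=0\quad\text{for all }\varphi\in H^1_\#(Z)^n,
\end{equation}
where
\[
\cE G:=\iota\se+D(\chi G),\qquad\sigma G:=1_{Z_s}A\cE G-1_{Z_f}\,p\,\mathrm{Id}.
\]
Since $\int_{Z_f}\nabla\cdot\varphi$ depends only on $\varphi|_\Gamma$ and vanishes on constants, this determines $\chi G$ in $Z_s$ up to a constant. We fix a choice which is linear in $G$. The symmetric form
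\[
\sbb(G,G'):=\int_{Z_s}A\cE G:\cE G'-\int_{Z_f}(p\tr\cE G'+p'\tr\cE G)
\]
satisfies, by \eqref{eq:cell},
\begin{equation}\label{eq:b}
\sbb(G,G')=\int_Z\sigma G:\iota\se'-p'\int_{Z_f}\tr\cE G=:\sa(\se,\se')+p\beta(\se')+p'\beta(\se)-\alpha pp'.
\end{equation}
Here $\alpha=\int_{Z_s}AD(\chi_0):D(\chi_0)>0$ with $\chi_0:=\chi(0,1)$. The form $\sa$ is positive definite, because for $y_n\in I$ the mean over $\bar y$ of the in-plane block of $\cE G$ is $\se_1-y_n\se_2$.

For $j\le d$ let $q_j\in H^1_\#(Z)^n$ and $\pi_j\in L^2(Z_f)$ satisfy $q_j=0$ in $Z_s$, $\nabla\cdot q_j=0$, $\int_{Z_f}\pi_j=0$, and
\begin{equation}\label{eq:stokes}
\int_{Z_f}(D(q_j)-\pi_j\mathrm{Id}):D(\varphi)=\int_{Z_f}\varphi^j\quad\text{for all }\varphi\in H^1_\#(Z)^n\text{ vanishing in }Z_s.
\end{equation}
We write $q\xi=\sum_j\xi_jq_j$, and likewise $\bar q\xi$, $(Dq)\xi$ and $\pi\xi$. The permeability $K=\int_Z\bar q$ has the entries $\int_ZD(q_i):D(q_j)$ and is positive definite.

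Let $X:=H^1_0(\Sigma)^d\times H^2_0(\Sigma)$ and $Q:=\{P\in H^1(\Sigma):P=0\text{ on }\partial_N\Sigma\}$. For $\bu=(U,V)\in X$ put
\[
\se(\bu):=(D(U),\nabla^2V),\qquad\cK\bu:=(\ep U-x_n\nabla V,V),
\]
so that $\ep^{-1}D(\cK\bu)=\iota^\ep\se(\bu)$. Given a plate load $m$ and a Darcy force $\sff$ in $\cH^\gamma(L^2(\Sigma))$, the \emph{Biot-plate system} asks for $(\bu,p_0)$, vanishing for $t<0$, such that
\begin{subequations}\label{eq:macro}
\begin{align}
\int_\Sigma\sa(\se(\bu),\se(\bv))+p_0\beta(\se(\bv))&=\ell_0(\bv):=\int_\Sigma m\cdot(U',\nabla V',V'),\\
\partial_t\int_\Sigma\big(\alpha p_0-\beta(\se(\bu))\big)P&=\int_\Sigma K(\sff-\nabla p_0)\cdot\nabla P
\end{align}
\end{subequations}
for all $\bv=(U',V')\in X$ and $P\in Q$. We abbreviate $G:=(\se(\bu),p_0)$ and $\xi:=\sff-\nabla p_0$.

This is the system of \cite{G}. There $\bu=(\widetilde u_1,u_0^n)$, $\chi G=u_2$, $\alpha=\alpha^h$ and $\beta=(B^1-|Z_f|\mathrm{Id},\,B^2+d_n^f\mathrm{Id})$, where $d_n^{f}=\int_{Z_f}y_n$. The form $\sa$ collects the tensors $a^*,b^*,c^*$; the factor $|Z_s|^{-1}$ in their definition in \cite{G} has to be omitted.

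\begin{theorem}\label{thm:ex}
Problems \eqref{eq:micro} and \eqref{eq:macro} are uniquely solvable, and the solutions on $(0,T)$ depend only on the data on $(0,T)$. Moreover,
\begin{align*}
\tn{Nu_\ep}_\gamma+\tn{\ep^{-1}D(u_\ep)}_\gamma+\tn{D(v_\ep)}_{\gamma-1/2}+\tn{p_\ep^\flat}_\gamma&\le C\tn F_\gamma,\\
\tn G_\gamma+\tn{\nabla p_0}_{\gamma-1/2}&\le C\tn{(m,\sff)}_\gamma .
\end{align*}
Here $p_\ep^\flat:=(1+\ep^2\partial_t)^{-1}p_\ep$ is the pressure averaged over times of order $\ep^2$, and
\begin{equation}\label{eq:flat}
\tn{p_\ep-p_\ep^\flat}_{\gamma-1/2}\le C\ep\tn F_{\gamma}.
\end{equation}
\end{theorem}

For $h$ defined on $\Oe$ let $\langle h\rangle$ be the function on $\Sigma$ which equals $\int_Zh(\ep(y+k))\,dy$ on the base of the cell $\ep(Z+k)$. The effective data belonging to $F$ are
\[
m_\ep:=\big\langle(\bar F,-\tfrac{x_n}\ep\bar F,F^n)\big\rangle,\qquad\sff_\ep:=K^{-1}\big\langle(\bar q^\ep)^t\bar F\big\rangle .
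\]
We measure the errors by
\begin{align*}
E_0^\gamma&:=\tn{N(u_\ep-\cK\bu)}_\gamma+\tn{p^\flat_\ep-p_0}_\gamma,\\
E_1^\gamma&:=\tn{\ep^{-1}D(u_\ep)-\cE^\ep[G]}_\gamma,\\
E_2^\gamma&:=\tn{D(v_\ep)-(Dq)^\ep[\xi]}_{\gamma-1/2}+\tn{N(v_\ep-\partial_t\cK\bu-\ep q^\ep[\xi])}_{\gamma-1}.
\end{align*}
The norms are taken over $\Os$ for $u_\ep$, and over $\Of$ for $v_\ep$ and $p_\ep$. The comparison functions are the two-scale approximations of \cite{G}, with cell means in the oscillating terms. In the next two theorems $\gamma\in\R$ is arbitrary, and the right-hand sides are assumed to be finite.

\begin{theorem}[Arbitrary loads]\label{thm:G}
Let $(\bu,p_0)$ solve \eqref{eq:macro} with $(m,\sff)=(m_\ep,\sff_\ep)$. Then
\[
E_0^\gamma+E_1^\gamma\le C\ep^{2s}\tn F_{\gamma+s}\qquad\text{for }0\le s\le\tfrac14 .
\]
\end{theorem}

\begin{theorem}[Macroscopic fluid force]\label{thm:R}
Assume \ref{A3}, and let $(\bu,p_0)$ solve \eqref{eq:macro} with $\sff=f_0$ and any $m$. Put $M_\gamma:=\tn F_\gamma+\tn{(f_0,\nabla f_0)}_\gamma+\ep^{-1}\tn{m-m_\ep}_\gamma$. Then
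\begin{align*}
E_1^\gamma+E_2^\gamma&\le C\ep^{2s}M_{\gamma+s}&&\text{for }0\le s\le\tfrac14,\\
E_0^\gamma&\le C\ep^{2s}M_{\gamma+s}&&\text{for }0\le s\le\tfrac12 .
\end{align*}
\end{theorem}

The basic example consists of \emph{macroscopic loads} $f_\ep=(f_0,\ep f_1)$ and $g_\ep=(g_0,\ep g_1)$, where $f_0,f_1,g_0,g_1$ are functions of $(t,\bar x)$ which are $H^1$ in $\bar x$. For these we take the limit load of \cite{G},
\begin{equation}\label{eq:m}
m=\big(|Z_f|f_0+|Z_s|g_0,\ -d_n^ff_0-d_n^sg_0,\ |Z_f|f_1+|Z_s|g_1\big),\qquad d_n^s:=\textstyle\int_{Z_s}y_n .
\end{equation}
Then $(\bu,p_0)$ does not depend on $\ep$. By the Poincar\'e inequality in each cell, $M_\gamma$ is bounded by the $\cH^\gamma(H^1(\Sigma))$-norms of the four functions.

\begin{theorem}[Optimality]\label{thm:opt}
The following statements hold for small $\ep$, with macroscopic loads which are smooth on $\R\times\overline\Sigma$ and compactly supported in time. The constant $c>0$ is independent of $\ep$.
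\begin{enumerate}[label=(\roman*)]
\item For every geometry and every $s\ge0$ there are loads, depending on $\ep$, with $\min\{E_0^0,E_1^0\}\ge c\ep^{2s}M_s>0$.
\item For every geometry there are fixed loads with $E^0_0\ge c\ep$.
\item There are a cell, a constant tensor $A$ and fixed loads with $\min\{E_1^0,E_2^0\}\ge c\sqrt\ep$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $F=F_\ep$ be bounded in $\cH^0(L^2(\Oe))$ and converge weakly in the two-scale sense to $F_0$, with $\bar F_0=f_0(t,\bar x)$ for $y\in Z_f$. Let $(\bu,p_0)$ solve \eqref{eq:macro} with $\sff=f_0$ and $m=\int_Z(\bar F_0,-y_n\bar F_0,F_0^n)\,dy$. Then on every interval $(0,T)$ the functions $Nu_\ep$, $\ep^{-1}D(u_\ep)$ and $p^\flat_\ep$ converge weakly in the two-scale sense, in their respective phases, to $(U-y_n\nabla V,V)$, $\cE G$ and $p_0$.
\end{corollary}

\begin{remark}
By \eqref{eq:flat}, the pressure $p_\ep$ may replace $p_\ep^\flat$ in $E_0^\gamma$ when the loads are controlled in $\cH^{\gamma+1/2}$. In particular, $\tn{p_\ep-p_0}_\gamma\le C\ep M_{\gamma+1/2}$ under \ref{A3}. With less regularity in time we estimate only $p_\ep^\flat$.
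\end{remark}

\begin{remark}
Under the assumptions of \cite{G} the loads have extensions beyond $T$ with $\tn F_{5/4}$ bounded, and by uniqueness our solution coincides on $(0,T)$ with the one constructed there. Theorem \ref{thm:G} with $\gamma=\frac34$ then gives the order $\sqrt\ep$ for strain, displacement and $p_\ep$, uniformly on $[0,T]$. A load which is switched on abruptly is excluded in \cite{G}. It belongs to $\cH^{1/4}$ and still gives the order $\sqrt\ep$ in $L^2(0,T)$.
\end{remark}

\section{Existence and a priori estimates}\label{sec:apriori}

We apply the Laplace transform, fix $\lambda$ with $\operatorname{Re}\lambda\ge1$, drop the hats, and write $p$ for $p_0$. Put
\[
\Lambda:=|\lambda|^{1/2},\qquad\delta:=\ep\Lambda .
\]
For $\phi\in\cV_\ep$ and $\varpi\in L^2(\Of)$ define
\[
|\phi|_s:=\frac1\ep\|D(\phi)\|_\Os,\qquad\|\phi\|_\lambda:=|\phi|_s+\Lambda\|D(\phi)\|_\Of,\qquad\|\varpi\|_*:=\sup_{\|\phi\|_\lambda=1}\Big|\frac1\ep\int_\Of\varpi\nabla\cdot\phi\Big| .
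\]
A pair $z=(\phi,\varpi)$ has the norm $\|z\|_\lambda:=\|\phi\|_\lambda+\|\varpi\|_*$. The transformed problems are given by the symmetric forms
\begin{align*}
\cB_\ep(z,z')&:=\frac1{\ep^2}\int_\Os A^\ep D(\phi):D(\phi')+\lambda\int_\Of D(\phi):D(\phi')-\frac1\ep\int_\Of(\varpi\nabla\cdot\phi'+\varpi'\nabla\cdot\phi),\\
\cB_0((\bu,p),(\bv,P))&:=\int_\Sigma\sbb\big((\se(\bu),p),(\se(\bv),P)\big)-\frac1\lambda\int_\Sigma K\nabla p\cdot\nabla P .
\end{align*}
For the duality argument we also allow a mass source $h\in L^2(\Of)$ when $\delta\le1$. Thus $z_\ep=(\phi_\ep,p_\ep)$ and $(\bu,p)$ solve
\begin{align*}
\cB_\ep(z_\ep,z)&=\cL_\ep(z):=\ell(\phi)+\int_\Of h\varpi,\\
\cB_0((\bu,p),(\bv,P))&=\cL_0(\bv,P):=\ell_0(\bv)-\frac1\lambda\int_\Sigma K\sff\cdot\nabla P+\int_\Of hP
\end{align*}
for all $z$ and $(\bv,P)$. By linearity we normalize the data, and we distinguish two cases:
\begin{itemize}
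\item[(G)] $h=0$, $(m,\sff)=(m_\ep,\sff_\ep)$ and $\|F\|\le1$;
\item[(R)] $\bar F=\sff(\bar x)$ in $\Of$, and $\|F\|+\|\sff\|_{H^1(\Sigma)}+\ep^{-1}\|m-m_\ep\|+\|h\|\le1$.
\end{itemize}
In both cases $\|m\|+\|\sff\|\le C$, and the Poincar\'e inequality in each cell gives
\begin{equation}\label{eq:load}
|\ell(\cK\bv)-\ell_0(\bv)|\le C\ep\|\se(\bv)\|\qquad\text{for }\bv\in X .
\end{equation}

\begin{lemma}\label{lem:apriori}
We have $|\cB_\ep(z,z')|\le C\|z\|_\lambda\|z'\|_\lambda$ and
\begin{equation}\label{eq:infsup}
\|z\|_\lambda\le C\sup_{\|z'\|_\lambda=1}|\cB_\ep(z,z')| .
\end{equation}
Both problems are uniquely solvable, and
\begin{equation}\label{eq:apriori}
\|z_\ep\|_\lambda+\|N\phi_\ep\|\le C,\qquad\|p_\ep\|\le C(1+\delta),\qquad\|G\|+\Lambda^{-1}\|\nabla p\|\le C .
\end{equation}
\end{lemma}

\begin{proof}
By the Korn inequality and Lemma \ref{lem:pressure}, $\|z\|_\lambda$ is equivalent to the norm of $\cV_\ep\times L^2(\Of)$ for fixed $\ep$ and $\lambda$. Continuity is clear. Let $R$ be the supremum in \eqref{eq:infsup}. The definition of $\|\cdot\|_*$ gives $\|\varpi\|_*\le R+C\|\phi\|_\lambda$. Since $\operatorname{Re}\lambda>0$, testing with $(\phi^*,0)$ and $(0,\varpi^*)$ gives $\|\phi\|_\lambda^2\le CR\|z\|_\lambda$. This proves \eqref{eq:infsup} and, by symmetry, unique solvability. Lemmas \ref{lem:plate} and \ref{lem:pressure} show that $\|N\phi\|+|\cL_\ep(z)|\le C\|z\|_\lambda$, and the first two bounds in \eqref{eq:apriori} follow.

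The real part of $\cB_0((\bu,p),(\bu^*,-p^*))$ controls $\|G\|^2+\operatorname{Re}(\lambda^{-1})\|\nabla p\|^2$. The imaginary part controls $|\operatorname{Im}(\lambda^{-1})|\,\|\nabla p\|^2$ up to $C\|G\|^2$. So the modulus controls $\|G\|^2+\Lambda^{-2}\|\nabla p\|^2$, and the Lax-Milgram lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
The solution operators are holomorphic in $\lambda$ and obey \eqref{eq:apriori}. Hence the Paley-Wiener theorem gives existence, uniqueness and causality. For the pressure we use $|1+\ep^2\lambda|\ge\max\{1,\delta^2\}$, which yields
\begin{equation}\label{eq:flat2}
\|p_\ep^\flat\|\le C,\qquad\|p_\ep-p_\ep^\flat\|\le C\min\{\delta^2,\delta\}. \qedhere
\end{equation}
\end{proof}

\section{Regularity of the macroscopic solution}\label{sec:reg}

Let $W:=(U,\nabla V)$ and $\Theta:=\nabla W$. The \emph{edges} of $\Sigma$ are its faces of dimension $d-2$, and we put $\varrho:=\min\{\Lambda^{-1},\dist(\cdot,\text{edges})\}$.

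\begin{proposition}\label{prop:reg}
In both cases (G) and (R) we have, for all $t>0$,
\begin{gather}
\omega(\Theta,t)+\omega(p,t)\le C(t\Lambda)^{1/2},\label{eq:reg1}\\
\int_\Sigma\varrho^{-1}|G|^2+\varrho|\nabla G|^2\le C\Lambda.\label{eq:reg2}
\end{gather}
In case (R) we also have
\begin{equation}\label{eq:reg3}
\omega(\nabla p,t)+\omega(\xi,t)\le C\Lambda(t\Lambda)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Every $P\in H^1(\Sigma)$ satisfies
\[
t^{-1}\omega(P,t)^2+\int_\Sigma\frac{|P|^2}{\dist(\cdot,\text{edges})}\le C\|P\|\,\|P\|_{H^1(\Sigma)} .
\]
The first bound follows from the one-dimensional trace inequality, and the second from $\nabla\cdot(y/|y|)=1/|y|$ in $\R^2$. Together with \eqref{eq:apriori}, this settles the terms with $p$ in \eqref{eq:reg1} and \eqref{eq:reg2}, and the contribution of $\sff$ to \eqref{eq:reg3}.

\emph{Step 1: Localization.} We use a partition of unity made of $2^d$ smooth product functions $\theta$, one for each vertex of $\Sigma$, each vanishing near the faces not containing its vertex. Place the vertex at the origin of the orthant $O=(0,\infty)^d$ and write $\bu$ for $\theta\bu$. Integrating by parts in the pressure term and in the commutators, we find
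\begin{equation}\label{eq:orth}
\int_O\sa(\se(\bu),\se(\bv))=\int_Ob\cdot(U',\nabla V'),\qquad\|b\|\le C\Lambda,\quad\|\Theta\|\le C,
\end{equation}
for all $\bv=(U',V')\in H^1_0(O)^d\times H^2_0(O)$. Here a term $\int b'V'$, with $b'$ of bounded support, has been rewritten by taking a primitive of $b'$ in $x_1$. Treating real and imaginary parts separately, we assume that $\bu$ and $b$ are real.

\emph{Step 2: Translations.} For $z\in\overline O$ the translate $\tau_z\bu:=\bu(\cdot-z)$ is admissible in \eqref{eq:orth}. Therefore
\[
J(z):=\int_{\R^d}\sa(\se(\bu),\tau_z\se(\bu))=\int_Ob\cdot\tau_zW .
\]
On the other hand, $J(z)=\int\cos(z\cdot\kappa)\mathcal P(\kappa)\,d\kappa$ by Plancherel's theorem. Korn's inequality in Fourier variables gives $\mathcal P\ge c|\mathcal F\Theta|^2$, where $\mathcal F$ is the Fourier transform. Hence
\[
c\|\tau_z\Theta-\Theta\|^2\le J(0)-J(z)\le C\Lambda|z| .
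\]
Taking $z=te_k$ for $k=1,\dots,d$ proves \eqref{eq:reg1}. Since $\Theta=0$ outside $O$, we also get
\begin{equation}\label{eq:strip}
\int_{\{x_k<t\}}|\Theta|^2\le Ct\Lambda .
\end{equation}

\emph{Step 3: Frequencies of opposite sign.} Fix $k\ne l$ and put
\[
j(t):=J(0)-J(te_k)-J(te_l)+J(te_k+te_l)=\int_Ob\cdot(\tau_{te_k}-1)(\tau_{te_l}-1)W .
\]
By Step 2, $|j(t)|\le C\min\{1,(t\Lambda)^{3/2}\}$, so that $\int_0^\infty|j(t)|t^{-2}dt\le C\Lambda$. For $r>0$ the function
\[
\varphi_r(a):=\int_0^\infty\frac{1-\cos(ta)}{t^2+r^2}\,dt=\frac\pi{2r}\big(1-e^{-r|a|}\big)
\]
is increasing and concave in $|a|$, hence subadditive. The integrand on the left of
\[
\int\big(\varphi_r(\kappa_k)+\varphi_r(\kappa_l)-\varphi_r(\kappa_k+\kappa_l)\big)\mathcal P\,d\kappa=\int_0^\infty\frac{j(t)}{t^2+r^2}\,dt\le C\Lambda
\]
is therefore nonnegative. Fatou's lemma for $r\to0$ gives
\begin{equation}\label{eq:micloc}
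\int_{\{\kappa_k\kappa_l<0\}}\min\{|\kappa_k|,|\kappa_l|\}\,|\mathcal F\Theta|^2\,d\kappa\le C\Lambda .
\end{equation}

\emph{Step 4: The weighted estimate.} Let $\varrho_0(x)$ be the second smallest coordinate of $x\in O$. On the support of $\bu$ it is comparable to the distance from the edges, so we may take $\varrho=\min\{\Lambda^{-1},\varrho_0\}$. For $0<t<\Lambda^{-1}$ put $I_t:=\int_O|\Theta|^2/(\varrho+t)<\infty$.

Let $B$ be the cube of side $\varrho(x)/2$ centred at $x\in O$. The doubled cube $2B$ meets at most one face of $O$. The standard regularity estimate for a coercive system with constant coefficients, in the interior or at a flat Dirichlet boundary, reads
\[
\|\nabla\Theta\|_{B\cap O}\le C\big(\varrho(x)^{-1}\|\Theta\|_{2B\cap O}+\|b\|_{2B\cap O}\big).
\]
(Tangential difference quotients control everything except the purely normal derivatives, which are recovered from the equations; cf.\ \cite{ADN}.) A covering argument and $\varrho\le\Lambda^{-1}$ give
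\begin{equation}\label{eq:whitney}
\int_{\{\varrho>t/4\}}\varrho|\nabla\Theta|^2\le C(I_t+\Lambda).
\end{equation}

For $k\ne l$ and dyadic $R\in[t/2,2/\Lambda]$ write $x_{kl}=(x_k,x_l)$ and
\[
O_R^{kl}:=\{x\in O:\ R\le|x_{kl}|<2R,\ x_i>R/2\text{ for }i\ne k,l\},
\]
where $|x_{kl}|$ is the Euclidean length. These sets cover $\{t\le\varrho_0\le\Lambda^{-1}\}$, and $R/2\le\varrho\le2R$ on $O_R^{kl}$. We apply Lemma \ref{lem:quadrant}, scaled by $R$, in the variables $x_{kl}$ and integrate over the other variables. For every $\vartheta>0$ this gives
\[
\frac1R\int_{O_R^{kl}}|\Theta|^2\le\vartheta R\int_{O_R^{kl}}|\nabla\Theta|^2+\vartheta\int_O\frac{R|\Theta|^2}{(R+|x_{kl}|)^2}+\frac{C_\vartheta}R\int_{\{R\kappa_k,\,-R\kappa_l\in(1,2)\}}|\mathcal F\Theta|^2 .
\]
Now sum over $R$, $k$ and $l$. For the first term on the right we use \eqref{eq:whitney}, and for the third \eqref{eq:micloc}. For the second we use
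\[
\sum_R\frac R{(R+|x_{kl}|)^2}\le\frac C{t+|x_{kl}|}\le\frac C{t+\varrho}.
\]
The sets $\{\varrho_0<t\}$ and $\{\varrho_0>\Lambda^{-1}\}$ contribute at most $C\Lambda$ to $I_t$, the first by \eqref{eq:strip}. Altogether $I_t\le C\vartheta(I_t+\Lambda)+C(1+C_\vartheta)\Lambda$, and a small $\vartheta$ gives $I_t\le C\Lambda$. Letting $t\to0$ here and in \eqref{eq:whitney} proves \eqref{eq:reg2}.

\emph{Step 5: The Darcy equation.} In case (R) the equation for $p$ and \eqref{eq:apriori} give $\|\nabla\cdot K\xi\|\le C\Lambda^2$. Hence $p_1:=\theta p$, again taken real, satisfies
\[
\int_OK\nabla p_1\cdot\nabla P=\int_OK\sff_1\cdot\nabla P+b_1P,\qquad\|\nabla p_1\|+\|\sff_1\|_{H^1(O)}\le C\Lambda,\quad\|b_1\|\le C\Lambda^2,
\]
for all $P\in H^1(O)$ vanishing on the faces which belong to $\partial_N\Sigma$. Here $\sff_1=\theta\sff+p\nabla\theta$. Let $p_1^t:=p_1(\cdot-te_k)$ if the face $\{x_k=0\}$ belongs to $\partial_N\Sigma$, and $p_1^t:=p_1(\cdot+te_k)$ otherwise. Then $p_1^t|_O$ is an admissible test function.

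Let $\Delta$ be the $K$-weighted $L^2(\R^d)$-norm of $(\tau_{te_k}-1)(1_O\nabla p_1)$. In both situations, expanding the square gives
\[
\Delta^2=2\int_OK\nabla p_1\cdot\nabla(p_1-p_1^t)=2\int_OK\sff_1\cdot\nabla(p_1-p_1^t)+b_1(p_1-p_1^t).
\]
The term with $b_1$ is at most $Ct\Lambda^3$. In the other term we move the translation onto $\sff_1$. This produces $Ct\Lambda^2$ and, in the second situation, an integral over $\{0<x_k<t\}$ which is at most $Ct^{1/2}\Lambda\Delta$. Hence $\Delta^2\le Ct\Lambda^3$, which proves \eqref{eq:reg3}.
\end{proof}

\section{Error estimates}\label{sec:error}

Until the proof of the theorems at the end of this section we assume $\delta\le1$. We use the smoothing operators $\cT$, $\cS=\cT^2$ and the cut-off $\eta$ of Appendix \ref{app:smooth}. By $L$ we denote a strip of width $C\ep$ along $\partial\Sigma$; its width may change from line to line. Every $k\in L^2(\Sigma)$ satisfies $\|k\|_L\le C\omega(k)$.

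Put $G^c:=(\se(\eta\bu),\eta p)$ and $\xi^c:=\eta\xi$. They agree with $G$ and $\xi$ outside $L$. The Poincar\'e inequality across the strip and Proposition \ref{prop:reg} give
\begin{equation}\label{eq:cut}
\begin{aligned}
\|G\|_L+\|G^c\|_L+\omega(G^c)&\le C\delta^{1/2},\\
\|\xi\|_L+\|\nabla p\|_L+\omega(\xi^c)&\le C\Lambda\delta^{1/2}\quad\text{in case (R)}.
\end{aligned}
\end{equation}
With $\psi:=\cS G^c$ and $\zeta:=\cS\xi^c$ we define the approximation $z_{\rm app}:=(\Phi^s+\Phi^f,\Pi)$ by
\[
\Phi^s:=\cK\cS(\eta\bu)+\ep^2\chi^\ep\psi,\qquad\Phi^f:=\frac\ep\lambda q^\ep\zeta,\qquad\Pi:=p+\ep\pi^\ep\zeta .
\]
Both $\Phi^s$ and $\Phi^f$ vanish near the lateral boundary. We have
\begin{equation}\label{eq:DPhi}
\begin{aligned}
\ep^{-1}D(\Phi^s)&=\cE^\ep\psi+R^s,&R^s&:=\ep\textstyle\sum_k\sym(\chi^\ep\partial_k\psi\otimes e_k),\\
\lambda D(\Phi^f)&=(Dq)^\ep\zeta+R^f,&R^f&:=\ep\textstyle\sum_k\sym(q^\ep\partial_k\zeta\otimes e_k).
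\end{aligned}
\end{equation}
By Lemma \ref{lem:smooth}(i), $\|R^s\|\le C\delta^{1/2}$, and in case (R) also $\|R^f\|\le C\Lambda\delta^{1/2}$. Moreover,
\begin{equation}\label{eq:sizes}
\|D(\Phi^s)\|+\|N(\Phi^s-\cK\bu)\|\le C\ep,\qquad\|\lambda D(\Phi^f)\|+\|\pi^\ep\zeta\|\le C\Lambda .
\end{equation}

\subsection{The energy estimate}

For $\phi\in\cV_\ep$ we use the decomposition $\phi=\phi^s+w$, $\phi^s=\cK\cS\bv+\phi_1$, of Lemma \ref{lem:plate}.

\begin{lemma}\label{lem:solid}
In both cases (G) and (R),
\[
\Big|\frac1{\ep^2}\int_\Os A^\ep D(\Phi^s):D(\phi^s)-\frac1\ep\int_\Of p\nabla\cdot\phi^s-\ell(\phi^s)\Big|\le C\delta^{1/2}|\phi|_s .
\]
\end{lemma}

\begin{proof}
Let $|\phi|_s=1$, so that $\|D(\phi^s)\|\le C\ep$. By \eqref{eq:DPhi} and $\|p-\cS(\eta p)\|\le C\delta^{1/2}$, the first two terms equal
\[
\int_\Oe\sigma^\ep\psi:\iota^\ep\cS\se(\bv)+\frac1\ep\int_\Oe\sigma^\ep\psi:D(\phi_1)+O(\delta^{1/2}).
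\]
By periodization, \eqref{eq:cell} gives $\int_\Oe\sigma^\ep G':D(\varphi)=0$ for constant $G'$ and all $\varphi\in H^1(\Oe)^n$ vanishing near the lateral boundary. We apply this to the products of $\phi_1$ with the components of $\psi$. The second integral becomes
\[
-\frac1\ep\sum_k\int_\Oe(\sigma^\ep\partial_k\psi)e_k\cdot\phi_1=O(\delta^{1/2}),
\]
because $\|\phi_1\|\le C\ep^2$. By Lemma \ref{lem:smooth}(ii) and \eqref{eq:b}, the first integral is $\int_\Sigma\sbb(G,(\se(\bv),0))+O(\delta^{1/2})=\ell_0(\bv)+O(\delta^{1/2})$. Finally, $\ell(\phi^s)=\ell_0(\bv)+O(\ep)$ by \eqref{eq:load}.
\end{proof}

\begin{proposition}\label{prop:energy}
In case (R) we have $\|z_\ep-z_{\rm app}\|_\lambda\le C\delta^{1/2}$.
\end{proposition}

\begin{proof}
By \eqref{eq:infsup} it suffices to bound $\cB_\ep(z_{\rm app},z)-\cL_\ep(z)$ for $z=(\phi,\varpi)$ with $\|z\|_\lambda=1$. We treat the three parts $\phi^s$, $w$ and $\varpi$ of $z$ in turn.

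\emph{The part $\phi^s$.} The residual is the expression in Lemma \ref{lem:solid} plus
\[
\int_\Of\big(\lambda D(\Phi^s+\Phi^f)-\pi^\ep\zeta\,\mathrm{Id}\big):D(\phi^s).
\]
This integral is $O(\Lambda\ep)=O(\delta)$ by \eqref{eq:sizes}.

\emph{The part $w$.} We have $w=0$ in $\Os$ and $\ep^{-1}\|w\|+\|\nabla w\|\le C\Lambda^{-1}$. The terms with $R^f$, $\lambda D(\Phi^s)$ and $F^n$ are therefore $O(\delta^{1/2})$. Testing \eqref{eq:stokes} with $\zeta_jw$ gives
\[
\int_\Of(Dq-\pi\,\mathrm{Id})^\ep\zeta:D(w)=\frac1\ep\int_\Of\zeta\cdot\bar w+O(\delta^{1/2}).
\]
Since $p=0$ on $\partial_N\Sigma$ and $w=0$ on $\partial_D\Oe$, we have $-\int p\nabla\cdot w=\int\nabla p\cdot\bar w$. What remains is $\ep^{-1}\int(\zeta-\xi)\cdot\bar w$, and this is $O(\delta^{1/2})$ by \eqref{eq:cut}.

\emph{The part $\varpi$.} The residual is $-\int_\Of\varpi\big(\ep^{-1}\nabla\cdot(\Phi^s+\Phi^f)+h\big)$. Since $\nabla\cdot\Phi^f=\lambda^{-1}\tr R^f$, the bracket has norm at most $C\delta^{-1/2}$. By Lemma \ref{lem:pressure} we may replace $\varpi$, with an error $O(\delta^{1/2})$, by $P\in Q$ with $\|P\|+\Lambda^{-1}\|\nabla P\|\le C$.

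On the support of $\psi$ the difference $P-\cS P$ has norm $O(\delta)$. So Lemma \ref{lem:smooth}(ii), (iii) and \eqref{eq:cut} give
\begin{align*}
-\frac1\ep\int_\Of P\nabla\cdot\Phi^s&=\int_\Sigma\sbb(G,(0,P))+O(\delta^{1/2}),\\
-\frac1\ep\int_\Of P\nabla\cdot\Phi^f&=\frac1\lambda\int_\Oe\nabla P\cdot\bar q^\ep\zeta=\frac1\lambda\int_\Sigma K\xi\cdot\nabla P+O(\delta^{1/2}).
\end{align*}
By the macroscopic equation, the two main terms add up to $\int_\Of hP$.
\end{proof}

\subsection{The duality argument}

We now consider a second problem, marked by primes. It belongs to case (R), with $F'=0$ in $\Of$, $\sff'=0$ and $m'=m_\ep'$. The data $F'|_\Os$ and $h'$ are arbitrary, subject to the normalization. Note that $\xi'=-\nabla p'$.

\begin{lemma}\label{lem:load}
The difference $\cL_\ep(z'_{\rm app})-\cL_0(\bu',p')$ is $O(\delta^{1/2})$ in case (G), and $O(\delta)$ in case (R) with $h=0$.
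\end{lemma}

\begin{proof}
By \eqref{eq:sizes} and \eqref{eq:load},
\[
\cL_\ep(z'_{\rm app})=\ell_0(\bu')+\frac1\lambda\int_\Of\bar F\cdot\bar q^\ep\zeta'+O(\ep).
\]
We have to compare the integral with $\int_\Sigma K\sff\cdot\xi'$. In case (G) the latter equals $\int_\Of\bar F\cdot\bar q^\ep[\xi']$, and $\|q^\ep(\zeta'-[\xi'])\|\le C\Lambda\delta^{1/2}$. In case (R) we have $\bar F=\sff$, and $\sff-\cS\sff$ has norm $O(\ep)$ on the support of $\zeta'$. Since $\omega(\sff)\le C\ep^{1/2}$, Lemma \ref{lem:smooth}(ii) and \eqref{eq:cut} bound the difference of the two integrals by $C\Lambda\delta$.
\end{proof}

\begin{lemma}\label{lem:bilinear}
In case (R) we have $\cB_\ep(z_{\rm app},z'_{\rm app})=\cB_0((\bu,p),(\bu',p'))+O(\delta)$.
\end{lemma}

\begin{proof}
By \eqref{eq:sizes}, the viscous terms containing $\Phi^s$ or $\Phi'^s$ are $O(\delta)$. So are the terms pairing $\ep\pi^\ep\zeta$ with $\Phi'^s$, and $\ep\pi^\ep\zeta'$ with $\Phi^s$. There remain
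\begin{align*}
T_1&=\frac1{\ep^2}\int_\Os A^\ep D(\Phi^s):D(\Phi'^s)-\frac1\ep\int_\Of(p\nabla\cdot\Phi'^s+p'\nabla\cdot\Phi^s),\\
T_2&=\lambda\int_\Of D(\Phi^f):D(\Phi'^f)-\frac1\ep\int_\Of(\Pi\nabla\cdot\Phi'^f+\Pi'\nabla\cdot\Phi^f).
\end{align*}
In both we insert \eqref{eq:DPhi}. The products of two remainders contribute $O(\delta)$.

\emph{The term $T_1$.} The function $p-\cS(\eta p)$ has norm $O(\delta)$ outside $L$ and $O(\delta^{1/2})$ in $L$. In $L$, also $\ep^{-1}D(\Phi'^s)$ has norm $O(\delta^{1/2})$. Hence we may replace $p$ and $p'$ by the last components of $\psi$ and $\psi'$. By Lemma \ref{lem:smooth}(ii), the terms without derivatives of $\psi$ or $\psi'$ then give
\[
\int_\Sigma\sbb(G^c,G'^c)+O(\delta)=\int_\Sigma\sbb(G,G')+O(\delta).
\]
The other terms have the form $\ep\int\rho^\ep\,\partial_k\psi_i\,\psi'_j$ with $\rho\in L^1(Z)$, or the same form with the two problems interchanged. We apply Lemma \ref{lem:smooth}(ii) to $\ep\partial_k\cT G_i^c$ and $\cT G_j'^c$. Up to $O(\delta)$, such a term is a constant multiple of
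\[
\ep\int\partial_k\cT G_i^c\;\cT G_j'^c .
\]
The strip $L$ contributes $O(\delta)$ by \eqref{eq:cut}. Outside $L$ the integrand is $\cT(\partial_kG_i)\cT G_j'$, and $\varrho$ varies by a bounded factor over the range of $\cT$. By \eqref{eq:reg2}, this part is at most
\[
C\ep\|\varrho^{1/2}\nabla G\|\,\|\varrho^{-1/2}G'\|\le C\ep\Lambda=C\delta .
\]

\emph{The term $T_2$.} We integrate by parts in the terms with $p$ and $p'$. By Lemma \ref{lem:smooth}(ii), (iii) and \eqref{eq:cut}, the terms without derivatives of $\zeta$ or $\zeta'$ give, up to $O(\delta)$,
\[
\frac1\lambda\int_\Sigma K\xi\cdot\xi'+K\nabla p\cdot\xi'+K\nabla p'\cdot\xi=-\frac1\lambda\int_\Sigma K\nabla p\cdot\nabla p' .
\]
Put $Y:=\cT\xi^c$ and $Y':=\cT\xi'^c$. The terms with one derivative are symmetric in the two problems. As before they reduce, up to $O(\delta)$, to a linear combination of the expressions
\[
\frac\ep\lambda\int(\partial_kY_i\,Y'_j+\partial_kY_i'\,Y_j)=\frac\ep\lambda\int(Y_{ki}Y_j'-Y_{kj}Y_i'-Y_kY'_{ij}),\qquad Y_{ki}:=\partial_kY_i-\partial_iY_k .
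\]
The identity follows by integration by parts. Since $\xi=\sff-\nabla p$, the function $Y_{ki}$ is the sum of a function of norm $O(1)$ and a function supported in $L$ of norm $O(\ep^{-1}\Lambda\delta^{1/2})$. The same holds for $Y'_{ij}$. By \eqref{eq:cut}, each expression is therefore bounded by $C\ep\Lambda^{-2}(\Lambda+\ep^{-1}\Lambda^2\delta)\le C\delta$.
\end{proof}

\begin{proposition}\label{prop:dual}
Let $h=0$. In case (R),
\[
\|N(\phi_\ep-\cK\bu)\|_\Os+\|p_\ep-p\|_\Of\le C\delta .
\]
In case (G),
\[
|\phi_\ep-\Phi^s|_s+\|N(\phi_\ep-\cK\bu)\|_\Os+\|p_\ep-p\|_\Of\le C\delta^{1/2}.
\]
\end{proposition}

\begin{proof}
In case (R), the symmetry of $\cB_\ep$ gives
\[
\cL'_\ep(z_\ep-z_{\rm app})=\cB_\ep(z_\ep-z_{\rm app},z_\ep'-z'_{\rm app})+\cL_\ep(z'_{\rm app})-\cB_\ep(z_{\rm app},z'_{\rm app}).
\]
This is $O(\delta)$ by Proposition \ref{prop:energy}, Lemmas \ref{lem:load} and \ref{lem:bilinear}, and the macroscopic equation. We take the supremum over $F'$ and $h'$ and use \eqref{eq:sizes}.

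In case (G) we choose $F'=0$ and apply Proposition \ref{prop:energy} to the primed problem only. With Lemma \ref{lem:load} we obtain
\[
\int_\Of h'p_\ep=\cL_\ep(z_\ep')=\cL_0(\bu',p')+O(\delta^{1/2})=\int_\Of h'p+O(\delta^{1/2}).
\]
This is the bound for the pressure. Next let $\phi:=(\phi_\ep-\Phi^s)^*$. We test the microscopic equation with $\phi^s$, which equals $\phi$ in $\Os$, and subtract the estimate of Lemma \ref{lem:solid}. By \eqref{eq:apriori}, the viscous term is at most $C\delta|\phi|_s$. Hence
\[
|\phi|_s^2\le C\big(\delta^{1/2}+\|p_\ep-p\|_\Of\big)|\phi|_s .
\]
Lemma \ref{lem:plate} and \eqref{eq:sizes} give the remaining bound.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:G} and \ref{thm:R}]
Let $\epsilon_0,\epsilon_1,\epsilon_2$ be the errors at the frequency $\lambda$ corresponding to $E_0^0,E_1^0,E_2^0$. The two terms of $\epsilon_2$ carry the weights $\Lambda^{-1}$ and $\Lambda^{-2}$. Lemma \ref{lem:smooth}(i) and \eqref{eq:cut} allow us to replace $\psi$ by $[G]$ with an error $O(\delta^{1/2})$. In case (R) they allow us to replace $\zeta$ by $[\xi]$ with an error $O(\Lambda\delta^{1/2})$.

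For $\delta\le1$ we combine Propositions \ref{prop:energy} and \ref{prop:dual} with \eqref{eq:flat2}, \eqref{eq:DPhi}, \eqref{eq:sizes} and $\|N\phi\|\le C\|\phi\|_\lambda$. For $\delta>1$ all three errors are bounded, by \eqref{eq:apriori} and \eqref{eq:flat2}. Thus, for all $\lambda$,
\begin{align*}
\epsilon_0+\epsilon_1&\le C\min\{1,\delta\}^{1/2}&&\text{in case (G)},\\
\epsilon_1+\epsilon_2\le C\min\{1,\delta\}^{1/2},\qquad\epsilon_0&\le C\min\{1,\delta\}&&\text{in case (R)}.
\end{align*}
For $0\le2s\le a$ we have $\min\{1,\delta\}^a\le\ep^{2s}|\lambda|^s$. It remains to undo the normalization and to integrate over $\operatorname{Re}\lambda=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Two-scale convergence of $F_\ep$ implies $m_\ep\rightharpoonup m$ and $\sff_\ep\rightharpoonup f_0$ weakly in $\cH^0$. By Theorem \ref{thm:ex}, the solutions of \eqref{eq:macro} with data $(m_\ep,\sff_\ep)$ converge weakly to $(\bu,p_0)$ in $\cH^0(X\times L^2(\Sigma))$, and their pressure gradients are bounded in $\cH^{-1/2}$. So the comparison functions in $E_0^0$ and $E_1^0$ have the asserted two-scale limits. By Theorem \ref{thm:G}, the errors are bounded in $\cH^0$ and are $O(\sqrt\ep)$ in $\cH^{-1/4}$. Hence they converge to zero weakly in the two-scale sense.
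\end{proof}

\section{Optimality of the rates}\label{sec:opt}

Let $(\bu,p_0,\xi)$ be smooth and satisfy the boundary conditions and the mass balance $\partial_t(\alpha p_0-\beta(\se(\bu)))+\nabla\cdot K\xi=0$. Such a triple solves \eqref{eq:macro}, \eqref{eq:m} for suitable smooth macroscopic loads. Indeed, take $f_0=\xi+\nabla p_0$ and $f_1=0$, and then determine $g_0$ from the in-plane equations and $g_1$ from the bending equation.

\begin{proof}[Proof of Theorem \ref{thm:opt}]
(i) At high frequencies the fluid network makes the layer rigid, while the Biot plate remains flexible. To use this, choose $0\ne\bu_*\in C_c^\infty(\Sigma)^n$ and put $p_*=\beta(\se(\bu_*))/\alpha$. We consider $(\bu,p_0,\xi)=a(t)(\bu_*,p_*,0)$. The loads are $a(t)$ times fixed functions. For unit amplitude, $\ell_0(\bv)=\int_\Sigma\Xi\cdot\se(\bv)$ with $\Xi\in C_c^\infty(\Sigma,\E)$. We claim that, for unit amplitude,
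\begin{equation}\label{eq:rigid}
\|\phi_\ep\|_\lambda\le C(\delta^{-1}+\ep)\qquad\text{if }\delta\ge1 .
\end{equation}

The fields $D(\varphi)|_{Z_f}$, $\varphi\in H^1_\#(Z)^n$, form a closed subspace of $L^2(Z_f)$. It contains no $\iota\se$ with $\se\ne0$. Otherwise the field $(\se_1\bar y-y_n\se_2\bar y,\frac12\se_2\bar y\cdot\bar y)$ would be the sum of a periodic field and a rigid motion on the connected periodic fluid set, which forces $\se_2=0$ and then $\se_1=0$. Hence there is a linear map $\sigma_f$ from $\E$ to the symmetric matrix fields in $L^2(Z)$ vanishing on $Z_s$, such that
\[
\int_Z\sigma_f\se':D(\varphi)=0,\qquad\int_Z\sigma_f\se':\iota\se=\se'\cdot\se .
\]
Let $\|\phi\|_\lambda=1$ and $\delta\ge1$. Lemma \ref{lem:plate} gives $\|\phi_1+w\|\le C\ep^2$, and $\omega(\Xi)\le C\ep$. The computation in the proof of Lemma \ref{lem:solid} now yields
\[
\ell(\phi)=\int_\Sigma\Xi\cdot\se(\bv)+O(\ep)=\frac1\ep\int_\Of\sigma_f^\ep\cS\Xi:D(\phi)+O(\ep)=O(\delta^{-1}+\ep).
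\]
Together with \eqref{eq:infsup}, this proves \eqref{eq:rigid}.

Take $a(t)=a_0(t)\sin(Rt/\ep^2)$ with $0\ne a_0\in C_c^\infty(0,1)$ and $R\ge4$. The transform $\hat a(1+i\tau)$ decays rapidly away from $\tau=\pm R\ep^{-2}$. By \eqref{eq:rigid} and \eqref{eq:apriori},
\[
\tn{Nu_\ep}_0+\tn{\ep^{-1}D(u_\ep)}_0\le CR^{-1/2}+o(1)\qquad\text{as }\ep\to0 .
\]
In contrast, the norms of $N\cK\bu$ and $\cE^\ep[G]$ in the solid have a positive lower limit which does not depend on $R$. For large fixed $R$ we obtain $E_0^0,E_1^0\ge c$, while $M_s\le C_{R,s}\,\ep^{-2s}$.

\smallskip
For (ii) and (iii) we may assume that the face $\{x_1=a_1\}$ belongs to $\partial_D\Sigma$. Let $x^0$ be its centre. Choose a smooth field $\xi_*$ which vanishes near the other faces and satisfies $K\xi_*\cdot e_1=0$ on this face. Put $p_*=\alpha^{-1}\nabla\cdot K\xi_*$. We can arrange that $K\xi_*(x^0)=e_2$, that $p_*(x^0)=1$, and that the values of $\xi_*$ span $\R^d$. We consider
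\[
(\bu,p_0,\xi)=(0,\,a(t)p_*,\,-a'(t)\xi_*),\qquad0\le a\in C_c^\infty(0,1),\quad a\ne0 .
\]
It suffices to prove the lower bounds uniformly for $\lambda$ near $1$, where $\hat a\ne0$.

(ii) Some $\pi_j$ is nonzero. Otherwise \eqref{eq:stokes} gives $q_j=ke_j$ for all $j\le d$, where $-\Delta k=2$ in $Z_f$ and $k=0$ in $Z_s$. Then $\nabla\cdot q_j=0$ shows that $k$ depends only on $y_n$. Since $k>0$ in $Z_f$, the set $Z_f$ would be a slab, which disconnects $Z_s$.

Consequently $\|\pi^\ep[\xi]\|\ge c$. Proposition \ref{prop:energy} and Lemma \ref{lem:pressure} give $\|\osc(p_\ep-\Pi)\|\le C\ep^{3/2}$. Therefore
\[
\|p_\ep-p\|\ge\|\osc(p_\ep-p)\|\ge\ep\|\pi^\ep[\xi]\|-C\ep^{3/2}\ge c\ep .
\]
By \eqref{eq:flat2}, the same holds for $p_\ep^\flat$.

(iii) Let $A$ be the identity, and let the solid consist of two slabs joined by a pillar:
\[
Z_f=\big\{y\in Z:\ |y_n|<\tfrac12,\ |\bar y-(\tfrac12+\vartheta,\tfrac12,\dots,\tfrac12)|>\tfrac14\big\},\qquad|\vartheta|<\tfrac14,
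\]
with the Euclidean length. Near the plane $\{y_1=0\}$ the interface is flat. There $\chi_0$ is smooth up to $\Gamma$, and the traction condition gives $\partial_n\chi_0^n=-1$ on $\Gamma$. Hence the trace of $\chi_0$ on the solid part of the face $\{y_1=0\}$ is not that of a rigid motion.

Changing $\vartheta$ only translates $qK^{-1}e_2$, which is nonzero and analytic in the fluid. So we can fix $\vartheta$ such that this field does not vanish identically on the face. It vanishes on the solid part of the face, so its trace is not that of a rigid motion either.

Consider a cell $\ep(Z+k)$ adjacent to $\{x_1=a_1\}$ near $x^0$. On its outer face $\phi_\ep$ vanishes. We apply the Korn and trace inequalities, modulo rigid motions, to
\[
\ep^{-2}\phi_\ep(\ep(\cdot+k))-[p]\chi_0\quad\text{in }Z_s,\qquad\lambda\ep^{-1}\phi_\ep(\ep(\cdot+k))-q[\xi]\quad\text{in }Z .
\]
The symmetric gradients of both fields have $L^2$-norm at least $c$. There are at least $c\ep^{1-d}$ such cells, each of weight $\ep^d$. Summation gives
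\[
\|\ep^{-1}D(\phi_\ep)-\cE^\ep[G]\|_\Os\ge c\sqrt\ep,\qquad\|\lambda D(\phi_\ep)-(Dq)^\ep[\xi]\|_\Oe\ge c\sqrt\ep .
\]
The solid contributes only $O(\ep)$ to the second norm, by \eqref{eq:apriori}.
\end{proof}

\appendix

\section{Smoothing operators}\label{app:smooth}

Fix an even function $0\le\sk\in C_c^\infty((-1,1)^d)$ with $\sum_{j\in\Z^d}\sk(\cdot+j)=1$. Put
\[
\cT h(\bar x):=\int\sk(z)h(\bar x-\ep z)\,dz,\qquad\cS:=\cT^2 .
\]
Both operators preserve affine functions. Let $\eta\in C_c^\infty(\Sigma)$ vanish within distance $5\ep$ of $\partial\Sigma$, equal $1$ beyond distance $6\ep$, and satisfy $|\nabla^j\eta|\le C\ep^{-j}$ for $j\le2$. In the next lemma, integrals containing $\rho^\ep$ are taken over $\R^d\times(-\ep,\ep)$.

\begin{lemma}\label{lem:smooth}
Let $h,h'\in L^2(\R^d)$, and let $\rho$ be periodic.
\begin{enumerate}[label=(\roman*)]
\item We have $\|\rho^\ep\cT h\|\le\|\rho\|_Z\|h\|$ and $\|\cS h-h\|+\ep\|\nabla\cT h\|\le C\omega(h)$. Moreover,
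\[
\ep\|\rho^\ep\nabla\cS h\|+\|\rho^\ep(\cS h-[h])\|\le C\|\rho\|_Z\,\omega(h).
\]
\item The following estimate holds, and so does the same estimate with $\cS$ in place of $\cT$:
\[
\Big|\int\rho^\ep\,\cT h\,\cT h'-\int_Z\rho\int_{\R^d}hh'\Big|\le C\|\rho\|_{L^1(Z)}\,\omega(h)\,\omega(h').
\]
\item For $P\in H^1(\Sigma)$, the $L^2$-norm of $P-\cS P$ beyond distance $2\ep$ from $\partial\Sigma$ is at most $C\ep\,\omega(\nabla P)$. If $h\in L^2(\Sigma)^d$ vanishes within distance $5\ep$ of $\partial\Sigma$, then
\[
\Big|\int_\Oe\nabla P\cdot\bar q^\ep\cS h-\int_\Sigma K\nabla P\cdot h\Big|\le C\omega(\nabla P)\,\omega(h).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
After integration in $x_n$ we may assume in (i) and (ii) that $\rho$ depends only on $\bar y$. The choice of $\sk$ implies that $\cT\rho^\ep$ equals the mean of $\rho$.

(i) The first bound follows from $|\cT h|^2\le\cT|h|^2$ and the symmetry of $\cT$. The second follows from $\int\sk=1$ and $\int\nabla\sk=0$. Together they bound $\rho^\ep\nabla\cS h=\rho^\ep\cT\nabla\cT h$. On each cube of the grid, $\sup|\cS h-[h]|^2$ is bounded by a constant times the mean of $|h(x)-h(x')|^2$ over pairs of points in a concentric cube of side $5\ep$. Summation gives the last bound.

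(ii) The difference equals $\int\rho^\ep(\cT h\,\cT h'-\cT(hh'))$. With $h_z:=h(\cdot-\ep z)$ we have
\[
\cT(hh')-\cT h\,\cT h'=\frac12\iint\sk(z)\sk(z')(h_z-h_{z'})(h'_z-h'_{z'})\,dz\,dz' .
\]
By the Cauchy-Schwarz inequality it suffices to bound $\iint\sk(z)\sk(z')\int|\rho^\ep||h_z-h_{z'}|^2$. We substitute $x'=\bar x-\ep z$ and $t=z-z'$, and estimate $\sk(z')\le C$. The integral over $z$ then gives the mean of $|\rho|$, and the rest is at most $C\omega(h)^2$. For $\cS$, apply the result to $\cT h$ and $\cT h'$, and once more with $\rho=1$.

(iii) The kernel of $\cS$ is even. Hence $P-\cS P$ is an average over $z$ and $t\in(0,1)$ of $\ep z\cdot(\nabla P(\cdot-t\ep z)-\nabla P)$, which proves the first claim. The field $q^\ep\cS h$ belongs to $H^1_0(\Oe)^n$, and its divergence has norm at most $C\ep^{-1}\omega(h)$ because $\nabla\cdot q_j=0$. We write $P=\cS P+(P-\cS P)$, use (ii) for the first part, and integrate by parts in the second.
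\end{proof}

\section{Decomposition of displacements and pressures}\label{app:dec}

\begin{lemma}\label{lem:plate}
Every $\phi\in\cV_\ep$ can be written as $\phi=\cK\cS\bv+\phi_1+w$. Here $\bv\in X$ vanishes within distance $5\ep$ of $\partial\Sigma$, the function $\phi_1\in H^1(\Oe)^n$ vanishes on the whole lateral boundary, and $w\in\cV_\ep$ vanishes in $\Os$. Moreover,
\[
\|\se(\bv)\|+\ep^{-2}\|\phi_1\|+\ep^{-1}\|\nabla\phi_1\|\le C|\phi|_s,\qquad\ep^{-1}\|w\|+\|\nabla w\|\le C\|D(\phi)\|_\Oe .
\]
In particular, $\|N\phi\|_\Os\le C|\phi|_s$ and $\|N\phi\|_\Oe\le C\|\phi\|_\lambda$.
\end{lemma}

\begin{proof}
The top layer $\Sigma\times\ep I$ is solid and clamped, so there we may extend $\phi$ by zero to $\R^d\times\ep I$. Let $\phi_I$ be the mean of $\phi$ over $x_n\in\ep I$, and let $y_I$ be the midpoint of $I$. Define
\[
V':=\cT\phi_I^n,\qquad U':=\ep^{-1}\cT\bar\phi_I+y_I\nabla V',\qquad\bv:=\eta\,(U',V'),\qquad\phi_0:=\phi-\cK\cS\bv .
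\]
Let $B\subset\Sigma$ be a cube of the grid, $B'$ its $10\ep$-neighbourhood, and $\widehat B=B'\times\ep I$. By scaling,
\[
\|\se(\bv)\|_B+\ep^{-2}\|\phi_0\|_{B\times\ep I}\le C\ep^{-2}\|\phi\|_{\widehat B}.
\]
If $\dist(B,\partial\Sigma)\ge8\ep$, the left-hand side does not change when a rigid motion is added to $\phi$. Otherwise $\phi$ vanishes on a part of $\widehat B$ whose base is a cube of side $\ep$. In both situations the Korn inequality on $\widehat B$ bounds the left-hand side by $C\ep^{-1}\|D(\phi)\|_{\widehat B}$. We sum over $B$.

Next we use the Korn inequality on $Z_s$, with the $L^2$-norm over $(0,1)^d\times I$ as the lower order term. It gives
\[
\ep^{-1}\|\phi_0\|_\Os+\|\nabla\phi_0\|_\Os\le C\ep|\phi|_s .
\]
Extended by zero outside $\Oe$, the function $\phi_0$ belongs to $H^1$ of the set $(\R^d\times(-\ep,\ep))\setminus\overline{\Of}$. After dilation by $\ep^{-1}$ this set is Lipschitz uniformly in $\ep$, since only finitely many local configurations occur. The $H^1$-norm of Stein's extension operator depends only on the Lipschitz character \cite[Chapter VI]{Stein}. Let $\phi_1$ be the resulting extension. It obeys the asserted bound and vanishes outside $\Oe$ in the strip, hence on the lateral boundary.

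Finally, $w:=\phi_0-\phi_1$ vanishes in the solid, and the Korn inequality in each cell gives its bound.
\end{proof}

For $\varpi\in L^2(\Of)$ let $\varpi_k$ be the mean over $\ep(Z_f+k)$. We put $\osc\varpi:=\varpi-\varpi_k$ on this set.

\begin{lemma}\label{lem:pressure}
We have $\|\varpi\|\le C(1+\delta)\|\varpi\|_*$. Moreover, there is $P\in Q$ with
\[
\|\osc\varpi\|+\|\varpi-P\|_\Of+\ep\|\nabla P\|\le C\delta\|\varpi\|_* .
\]
\end{lemma}

\begin{proof}
In each cell we extend $\ep\varpi^*$ by a constant in the solid so that its mean vanishes. The Bogovskii operator of $Z$ gives $\phi$ with $\nabla\cdot\phi=\ep\varpi^*$ in $\Of$ and $\|\phi\|_\lambda\le C(1+\delta)\|\varpi\|$. This proves the first bound. The Bogovskii operator of $Z_f$ gives $\phi$ vanishing in the solid, with $\nabla\cdot\phi=\ep\osc\varpi^*$ and $\|\phi\|_\lambda\le C\delta\|\osc\varpi\|$. This proves the bound for $\osc\varpi$.

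For each direction, fix a smooth field with unit flux through the corresponding face of $Z$, supported in a small ball of the periodic fluid set centred on that face. Consider all interior faces of the grid and all faces over $\partial_N\Sigma$. Let $J_i$ be the jump of $(\varpi_k)$ across the face $i$ in the direction opposite to the flux, with the value $0$ assigned outside $\Sigma$. Let $\phi\in\cV_\ep$ be the sum of the rescaled fields with the coefficients $\ep^2J_i^*$. With $J^2:=\ep^d\sum_i|J_i|^2$ we have
\[
\frac1\ep\int_\Of\varpi\nabla\cdot\phi=J^2+O(J\|\osc\varpi\|),\qquad\|\phi\|_\lambda\le C\delta J .
\]
Hence $J\le C\delta\|\varpi\|_*$.

Let $P$ be continuous and multilinear on each cube of the grid. At the nodes on $\overline{\partial_N\Sigma}$ it is zero, and at every other node it equals $\varpi_k$ for one adjacent cell. Then $\|\varpi-P\|_\Of+\ep\|\nabla P\|\le C(J+\|\osc\varpi\|)$.
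\end{proof}

\section{An inequality in the quadrant}\label{app:quad}

\begin{lemma}\label{lem:quadrant}
Let $A_0:=\{y\in(0,\infty)^2:1<|y|<2\}$ and $B_0:=(1,2)\times(-2,-1)$. For every $\vartheta>0$ there is $C_\vartheta$ such that
\[
\|h\|_{A_0}^2\le\vartheta\|\nabla h\|_{A_0}^2+\vartheta\int\frac{|h|^2}{(1+|y|)^2}\,dy+C_\vartheta\|\mathcal Fh\|_{B_0}^2
\]
for all $h\in L^2(\R^2)$ supported in $[0,\infty)^2$ with $h|_{A_0}\in H^1(A_0)$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $\|h_j\|_{A_0}=1$ and $\|\mathcal Fh_j\|_{B_0}\to0$, which is bounded in $H^1(A_0)$ and in the weighted $L^2$-space. By Rellich's theorem, a weak limit $h$ satisfies $\|h\|_{A_0}=1$. It is supported in the quadrant, and $\mathcal Fh=0$ in $B_0$.

Let $\varphi\ne0$ be a Schwartz function whose Fourier transform is supported in a small ball around the origin. Then $\varphi h\in L^1$, and $\mathcal F(\varphi h)$ vanishes on an open rectangle. In each variable this transform extends continuously to a closed half-plane and is holomorphic in the interior. By the reflection principle, applied in each variable in turn, it vanishes identically. Since $\varphi$ is real analytic, we get $h=0$, a contradiction.
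\end{proof}

\end{document}
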